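\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cl}{{\mathcal L}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\bl}{\operatorname{Bl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\title{Combinatorial blowups in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06A07; secondary 05E45, 52C35}
\keywords{Combinatorial blowups, building sets, nested sets, broken circuits}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Feichtner and Kozlov that blowing up
a finite meet-semilattice along a building set, larger elements first,
produces the face poset of the nested set complex. We solve the recursion
that defines an iterated blowup, with no building set hypothesis. The answer
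is a condition of no-broken-circuit type, and for a building set this
condition characterizes the nested sets. The proof uses only the definitions.
\end{abstract}

\maketitle

\section{Introduction}

We give a direct proof of the main theorem of Feichtner \&
Kozlov~\cite[Thm.~3.4]{FK} on {\it combinatorial blowups}, {\it building
sets\/} and {\it nested sets}. The theorem says that if the elements
$G_1,\dots,G_t$ of a building set~$\cg$ in a finite meet-semilattice are blown
up one at a time, larger elements first, then the outcome is the poset of
nested subsets of~$\cg$. It is the order-theoretic counterpart of the
constructions of Fulton \& MacPherson~\cite{FM} and De Concini \&
Procesi~\cite{DP}.

Our proof shows that both sides are described by one condition on a subset
$S\subseteq\cg$:
\begin{quote}
{\it $S$ has a join, and no $G_i$ lies below the join of those members of~$S$
that come after~$G_i$.}
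\end{quote}
For the blowup, this is a matter of unwinding the definition, and building
sets play no role. For nested sets, it is a comparison of coordinates in a
direct product, and blowups play no role.

The proof in~\cite{FK}, also presented in~\cite[\S2.3]{Ko}, carries the whole
structure through each blowup. It computes joins in a blowup to see that it is
a semilattice, equips it with a new building set, and matches old and new
nested sets in four cases \cite[Lemma~3.2, Prop.~3.3]{FK}. It then shows that
the last semilattice has boolean lower intervals. These steps draw on the
structure theory in \cite[Props.~2.3, 2.5, 2.8]{FK}. Backman \&
Danner~\cite[\S2]{BD} have a short proof of the part of \cite[Prop.~2.8]{FK}
that is needed, and the simplest earlier proof known to us is the original one
with that improvement. We use none of the steps just listed. Building sets and
nested sets are considered in the initial semilattice only, and the final
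blowup appears at once as a family of sets ordered by inclusion.

Some ingredients have precedents. The coordinate comparison in
Lemma~\ref{lm_factor} is a form of the ``necessity'' property
of~\cite[Prop.~2.3]{FK}, and is used by Lehmann~\cite[\S3]{Le} and
in~\cite[\S2]{BD}. That a single blowup is locally a product with a
two-element chain is observed in~\cite{FK} and by Bibby, Denham \&
Feichtner~\cite[\S2.3]{BDF}. For the atoms of a geometric lattice, the
displayed condition is the classical description of the sets containing no
broken circuit, see Bj\"orner~\cite{Bj}; Blass \& Sagan~\cite{BS} use a
related condition on the atoms of an arbitrary finite lattice. Our
contribution is the formula for iterated blowups in
Proposition~\ref{prop_closed}, and its use together with
Proposition~\ref{prop_nested}.

The paper is arranged as follows.

\noindent
{\bf Section 2.} We fix terminology and characterize nested sets by the
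displayed condition.

\noindent
{\bf Section 3.} We compute iterated blowups and deduce the theorem of
Feichtner \& Kozlov, Theorem~\ref{thm_main}. The proof is complete at this
point.

\noindent
{\bf Section 4.} We read off two more cases of the formula: the intermediate
stages of the construction, and broken circuit complexes.

\section{Building sets and a criterion for nested sets}

\subsection{Poset Conventions}\label{ssect_conv}

Posets are finite and nonempty, and {\it semilattice\/} stands for
meet-semilattice. A semilattice has a least element~$\hat0$. Any subset~$T$
with an upper bound has a join $\bigvee T$, namely the meet of its upper
bounds; in particular $\bigvee\emptyset=\hat0$. We write $\max T$ for the set
of maximal elements of~$T$, and put $T_{\le x}=\{g\in T\mid g\le x\}$.
Products are ordered coordinatewise.

An {\it ideal\/} is a nonempty downward closed subset. An ideal~$I$ of a
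semilattice~$M$ is again a semilattice. Two elements of~$I$ have a join in~$I$
if and only if their join in~$M$ exists and lies in~$I$, since both statements
say that they have an upper bound in~$I$.

\subsection{Building Sets}

\begin{df}[{\cite[Def.~2.2]{FK}}]\label{df_building}
Let $\cl$ be a semilattice and $\cg\subseteq\cl\setminus\{\hat0\}$. The
{\bf factors} of $x\in\cl$ are the elements of $F(x)=\max\cg_{\le x}$. We call
$\cg$ a {\bf building set} if every $x\ne\hat0$, with factors $x_1,\dots,x_m$
say, admits a poset isomorphism
\[
\varphi_x\colon\ [\hat0,x_1]\times\dots\times[\hat0,x_m]
\longrightarrow[\hat0,x]
\]
that sends $(\hat0,\dots,x_j,\dots,\hat0)$ to $x_j$ for each~$j$.
\end{df}

Since an empty product has only one element, every $x\ne\hat0$ then has at
least one factor. The only other property of building sets needed for the
theorem is the following.

\begin{lm}\label{lm_factor}
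Let $\cg$ be a building set, let $T\subseteq\cg$ have join~$x$, and let $f$ be
a factor of~$x$. Then $f=\bigvee T_{\le f}$.
\end{lm}

\begin{proof}
Say $f=x_1$, and use $\varphi_x$ to give coordinates to the elements of
$[\hat0,x]$. A member of $T\setminus T_{\le f}$ lies below some other factor
of~$x$, so its first coordinate is~$\hat0$. Joins are taken coordinatewise, so
$\bigvee T_{\le f}$ has the same first coordinate as $\bigvee T=x$, and hence
as~$f$. All other coordinates of $f$ are $\hat0$, and so are those of
$\bigvee T_{\le f}\le f$.
\end{proof}

\subsection{Nested Sets}

\begin{df}[{\cite[Def.~2.7]{FK}}]
A subset $S$ of a building set $\cg$ is {\bf nested} if every antichain
$A\subseteq S$ with $|A|\ge2$ has a join, and this join lies outside~$\cg$. We
write $\cn(\cg)$ for the simplicial complex of nested sets. Its face poset
consists of all nested sets, including $\emptyset$, ordered by inclusion.
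\end{df}

Call a listing $G_1,\dots,G_t$, without repetitions, of a set
$\cg\subseteq\cl\setminus\{\hat0\}$ {\it non-increasing\/} if $G_i>G_j$
implies $i<j$. Given such a listing, the {\it tails\/} of $S\subseteq\cg$ are
the sets
\[
S^{(i)}=S\cap\{G_{i+1},\dots,G_t\}.
\]

\begin{prop}\label{prop_nested}
Let $G_1,\dots,G_t$ be a non-increasing listing of a building set~$\cg$. A
subset $S\subseteq\cg$ is nested if and only if
\begin{equation}\label{eq_nested}
\bigvee S\ \text{ exists,}\quad\text{and}\quad
G_i\not\le\bigvee S^{(i)}\ \text{ for } i=1,\dots,t.
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{eq_nested}, and let $A\subseteq S$ be an antichain with
$|A|\ge2$. It is bounded by $\bigvee S$, so it has a join. If this join were
some~$G_i$, all members of $A$ would be strictly below~$G_i$. Then
$A\subseteq S^{(i)}$ and $G_i\le\bigvee S^{(i)}$, which is excluded. So $S$ is
nested.

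Conversely, let $S$ be nested. Then $\bigvee S=\bigvee\max S$ exists. Fix $i$,
put $T=S^{(i)}$, and suppose that $G_i\le\bigvee T$. Choose a factor $f\ge G_i$
of $\bigvee T$. It is one of $G_1,\dots,G_i$, so $f\notin T$. By
Lemma~\ref{lm_factor}, $f$ is the join of the antichain
$A=\max T_{\le f}\subseteq S$. As $f\ne\hat0$ and $f\notin A$, we have
$|A|\ge2$. Since $f\in\cg$, this contradicts the assumption that $S$ is nested.
\end{proof}

\section{Iterated combinatorial blowups}

\subsection{A Closed Formula}

\begin{df}[{\cite[Def.~3.1]{FK}}]\label{df_blowup}
Let $\alpha$ be an element of a semilattice~$P$. The {\bf combinatorial
blowup} $\bl_\alpha P$ is the poset consisting of
\begin{enumerate}
\item the elements $u\in P$ with $u\not\ge\alpha$;
\item a symbol $[\alpha,u]$ for each such $u$ for which $u\vee\alpha$ exists
in~$P$.
\end{enumerate}
Each of the relations $u\ge v$, $[\alpha,u]\ge[\alpha,v]$ and
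$[\alpha,u]\ge v$ holds in $\bl_\alpha P$ exactly when $u\ge v$ in~$P$. The
relation $u\ge[\alpha,v]$ never holds.
\end{df}

In this subsection $\cg$ is an {\it arbitrary\/} subset of
$\cl\setminus\{\hat0\}$, with a non-increasing listing $G_1,\dots,G_t$. Put
$\bl_0\cl=\cl$ and $\bl_k\cl=\bl_{G_k}(\bl_{k-1}\cl)$. An element of
$\bl_k\cl$ is an element $y\in\cl$ enclosed in some brackets $[G_j,\,\cdot\,]$,
possibly none. We record it as the pair $(S,y)$, where $S$ is the set of those
$G_j$ that label the brackets. For example, $[G_5,[G_2,y]]$ becomes
$(\{G_2,G_5\},y)$.

\begin{prop}\label{prop_closed}
For $0\le k\le t$, the blowup $\bl_k\cl$ is defined. It is the subposet of
$2^{\cg}\times\cl$ formed by the pairs $(S,y)$ with
$S\subseteq\{G_1,\dots,G_k\}$ such that
\begin{equation}\label{eq_closed}
y\vee\bigvee S\ \text{ exists,}\quad\text{and}\quad
G_i\not\le y\vee\bigvee S^{(i)}\ \text{ for } i=1,\dots,k.
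\end{equation}
\end{prop}

\begin{proof}
Let $P_k$ be this subposet. The conditions \eqref{eq_closed} persist when $S$
and $y$ decrease, and $(\emptyset,\hat0)$ satisfies them. So $P_k$ is an ideal
of $2^{\cg}\times\cl$, and hence a semilattice. We have
$P_0=\{\emptyset\}\times\cl$. For $k\ge1$, the element
$\alpha=(\emptyset,G_k)$ lies in $P_{k-1}$, because $G_i\not\le G_k$ for
$i<k$. It remains to show that $\bl_\alpha P_{k-1}=P_k$.

Let $u=(S,y)$ with $S\subseteq\{G_1,\dots,G_{k-1}\}$ and $y\in\cl$, and write
$u^+=(S\cup\{G_k\},y)$. For both $u$ and $u^+$, the condition with $i=k$
in~\eqref{eq_closed} reads $G_k\not\le y$, that is, $u\not\ge\alpha$. For~$u$,
the other conditions say that $u\in P_{k-1}$. For~$u^+$, they are the same
conditions with $y\vee G_k$ in place of~$y$, since $G_k$ enters each of the
joins. As $(S,y\vee G_k)=u\vee\alpha$ in $2^{\cg}\times\cl$, we obtain
\begin{align*}
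u\in P_k &\iff u\not\ge\alpha\ \text{ and }\ u\in P_{k-1},\\
u^+\in P_k &\iff u\not\ge\alpha\ \text{ and }\ u\vee\alpha
   \text{ exists and lies in } P_{k-1}.
\end{align*}
Since $P_{k-1}$ is an ideal, the last clause means that $u$ lies in $P_{k-1}$
and has a join with $\alpha$ there (Section~\ref{ssect_conv}). So these two
lines list exactly the two kinds of elements of $\bl_\alpha P_{k-1}$, with
$u^+$ standing for $[\alpha,u]$. The orders agree too: in the product, each of
$u^+\ge v^+$ and $u^+\ge v$ is equivalent to $u\ge v$, and $u\ge v^+$ never
holds.
\end{proof}

\subsection{The Case Of A Building Set}

\begin{thm}[{Feichtner \& Kozlov \cite[Thm.~3.4]{FK}}]\label{thm_main}
Let $\cg$ be a building set of a finite meet-semilattice~$\cl$, and let
$G_1,\dots,G_t$ be any non-increasing listing of~$\cg$. Then
$\bl_t\cl=\bl_{G_t}(\cdots(\bl_{G_1}\cl))$ is the face poset of~$\cn(\cg)$.
\end{thm}

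\begin{proof}
Take $k=t$ in Proposition~\ref{prop_closed}. If $(S,y)$
satisfies~\eqref{eq_closed}, then no $G_i$ lies below~$y$. So $y$ has no
factor, and $y=\hat0$. For $y=\hat0$, condition \eqref{eq_closed}
is~\eqref{eq_nested}. By Proposition~\ref{prop_nested}, $\bl_t\cl$ therefore
consists of the pairs $(S,\hat0)$ with $S$ nested, ordered by inclusion.
\end{proof}

\section{Further instances of the formula}

\subsection{Partial Blowups}

The intermediate semilattices $\bl_k\cl$ describe the strata at each step of
the De Concini--Procesi construction~\cite[\S4.1]{FK}. For geometric lattices
they are studied in detail in~\cite{BDF}, where their independence of the
order of the blowups is pointed out. The formula gives a description that
makes this independence visible for every semilattice.

\begin{prop}
In the setting of Theorem~\ref{thm_main}, $\bl_k\cl$ consists of the pairs
$(S,y)$ such that $S\subseteq\{G_1,\dots,G_k\}$, none of $G_1,\dots,G_k$ lies
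below~$y$, and $S\cup F(y)$ is nested.
\end{prop}

\begin{proof}
Condition \eqref{eq_closed} also requires that none of $G_1,\dots,G_k$ lies
below~$y$, so assume this, and put $N=S\cup F(y)$. We have
$F(y)\subseteq\{G_{k+1},\dots,G_t\}$, and $\bigvee F(y)=y$ by
Definition~\ref{df_building}. Hence \eqref{eq_closed} says that $\bigvee N$
exists and that $G_i\not\le\bigvee N^{(i)}$ for $i\le k$.

The set $F(y)$ is nested: a join of two or more factors of $y$ lies below $y$
and strictly above a factor, so it is not in~$\cg$. For $i>k$ we have
$N^{(i)}=F(y)^{(i)}$, so Proposition~\ref{prop_nested} applied to $F(y)$ gives
$G_i\not\le\bigvee N^{(i)}$. Thus \eqref{eq_closed} is equivalent to
\eqref{eq_nested} for~$N$, that is, to $N$ being nested.
\end{proof}

\subsection{Broken Circuit Complexes}

Proposition~\ref{prop_closed} also applies when the centers do not form a
building set.

\begin{expl}
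Let $\cl$ be a geometric lattice, and let $G_1,\dots,G_t$ be its atoms in any
order. Every $y\ne\hat0$ lies above an atom. So, as in the proof of
Theorem~\ref{thm_main}, $\bl_t\cl$ is the poset of sets $S$
satisfying~\eqref{eq_nested}. Now $G_i\le\bigvee S^{(i)}$ holds exactly when
$S^{(i)}\cup\{G_i\}$ contains a circuit through~$G_i$ of the matroid of~$\cl$.
So \eqref{eq_nested} fails exactly when $S$ contains a {\it broken circuit},
that is, a circuit with its first element removed. Blowing up the atoms of a
geometric lattice therefore yields the face poset of its broken circuit
complex.
\end{expl}

\begin{thebibliography}{BDF}

\bibitem[BD]{BD}
S.~Backman, R.~Danner, {\it Convex geometry of building sets},
arXiv:2403.05514.

\bibitem[BDF]{BDF}
C.~Bibby, G.~Denham, E.~M.~Feichtner, {\it A Leray model for the
Orlik--Solomon algebra}, arXiv:1910.10001.

\bibitem[Bj]{Bj}
A.~Bj\"orner, {\it The homology and shellability of matroids and geometric
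lattices}, in: Matroid Applications (N.~White, ed.), Cambridge University
Press, 1992, 226--283.

\bibitem[BS]{BS}
A.~Blass, B.~E.~Sagan, {\it M\"obius functions of lattices},
Adv. Math. {\bf 127} (1997), 94--123.

\bibitem[DP]{DP}
C.~De Concini, C.~Procesi, {\it Wonderful models of subspace arrangements},
Selecta Math. (N.S.) {\bf 1} (1995), 459--494.

\bibitem[FK]{FK}
E.-M.~Feichtner, D.~N.~Kozlov, {\it Incidence combinatorics of resolutions},
Selecta Math. (N.S.) {\bf 10} (2004), 37--60; arXiv:math/0305154.

\bibitem[FM]{FM}
W.~Fulton, R.~MacPherson, {\it A compactification of configuration spaces},
Ann. of Math. {\bf 139} (1994), 183--225.

\bibitem[Ko]{Ko}
D.~N.~Kozlov, {\it Trends in topological combinatorics}, arXiv:math/0507390.

\bibitem[Le]{Le}
J.~Lehmann, {\it Nested set complexes for posets and the Bier construction},
arXiv:0709.4411.

\end{thebibliography}

\end{document}
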